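# Determinantal equations for shift-invariant subspaces of arbitrary multiplicity: the Hilbert–Schmidt threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci and Gallardo-Gutiérrez described the shift-invariant subspaces of $H^2(\mathbb C^d)$ by scalar determinantal conditions and asked what happens for $d=\infty$. We extend their theorem to every invariant subspace $N\subset H^2(\ell^2)$ whose projection commutes with the shift modulo the Hilbert–Schmidt class. We find the exact number of conditions needed and characterize when finitely many suffice. The Hilbert–Schmidt hypothesis is sharp: under any weaker bound on singular values, there is a proper invariant subspace satisfying no nontrivial scalar condition. In contrast, if the target $H^2$ is enlarged arbitrarily slightly, a single condition describes any invariant subspace.

## 1. Introduction

Let $E=\mathbb C^d$ with $2\le d<\infty$, or $E=\ell^2$ with $d=\infty$, and let $(e_j)$ be the standard basis. Let $S$ be multiplication by $z$ on $\mathbb H=H^2(E)$. Subspaces are closed, and *invariant* means $S$-invariant.

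A *row* is a bounded operator $R:\mathbb H\to H^2$ commuting with multiplication by $z$. Equivalently, it is multiplication by a bounded analytic function $R(z):E\to\mathbb C$. A *brick based on $\varphi$* is an invariant subspace
$$Q(R,\varphi)=R^{-1}(\varphi H^2),\qquad \varphi\text{ inner or }\varphi=0.$$
A row is *determinantal* if
$$(RF)(z)=\det[F(z),a_2(z),a_3(z),\dots],$$
where the matrix with columns $0,a_2,a_3,\dots$ is a bounded analytic operator function that differs from $I$ by a trace class operator at each $z\in\mathbb D$. For $d<\infty$ these are determinantal operators in the sense of [BG]. For $d=\infty$ the determinant is Fredholm's.

### Previous results

The main theorem of [BG] states that, for $d<\infty$, every nonzero invariant subspace has the form $\phi\mathcal Q_\varphi$ or $\phi(\mathcal Q_\varphi\cap\mathcal Q_0)$. Here $\phi,\varphi$ are inner, and $\mathcal Q_\varphi,\mathcal Q_0$ are finite intersections of determinantal bricks based on $\varphi$ and $0$. The authors pose the "basic question" of whether a description by bricks holds for $d=\infty$, possibly with infinitely many of them.

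The recent counterexample to the invariant subspace problem ([Cl]; see also [Ba]) implies that it cannot hold for every subspace. It does not indicate where the description stops being valid, and we do not use it.

The closest positive results concern the compression $T_N$ of $S$ to $N^\perp$.

* Jordan models for $T_N$ were constructed by Sz.-Nagy and Foias for finite defect indices [SF], and by Sz.-Nagy when $I-T_N^*T_N$ has finite rank [SN].
* Gamal' [G1] constructed one when $I-T_N^*T_N$ is trace class and $\dim\ker T_N^*<\infty$.
* Gamal' [G2] proved that a contraction $T$ which is a quasiaffine transform of a shift of finite multiplicity has $I-T^*T$ of trace class.
* Apostol, Bercovici, Foias and Pearcy realized every strict contraction as a compression of the Bergman shift [ABFP].

### New results

To an invariant subspace $N$, with orthogonal projection $P_N$, we attach:

* $\tau(N)$, the squared Hilbert–Schmidt norm of $[P_N,S]=P_NS-SP_N$, which equals $\operatorname{tr}(I-T_N^*T_N)$;
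* the *corank* $c(N)=\min_{z\in\mathbb D}\dim\{F(z):F\in N\}^\perp$;
* the *saturation* $N^s$, the closure of $\{F\in\mathbb H: vF\in N\text{ for some inner }v\}$;
* $\mu(N)$, the least number of vectors which, together with $N$, generate $N^s$ as an invariant subspace.

The three numbers may be infinite. By Lemma 1 below, $\tau(N)<\infty$ whenever $d<\infty$ or $N$ is finitely generated.

**Theorem A.** *Let $2\le d\le\infty$, let $N\subset\mathbb H$ be invariant, and put $\mu=\mu(N)$, $c=c(N)$.*

1. *If $\tau(N)<\infty$, then $\mu+c\le d$ and*
$$N=\bigcap_{j=1}^{\mu}L_j^{-1}(\theta_jH^2)\ \cap\ \bigcap_{i=1}^{c}\ker L_i',$$
*where the $L_j,L_i'$ are determinantal and the $\theta_j$ are nonconstant inner functions with $\theta_{j+1}\mid\theta_j$.*

2. *This representation is optimal. Suppose that also $N=\bigcap_{j=1}^pQ(R_j,\varphi_j)\cap\bigcap_{i=1}^q\ker R_i'$, where $p,q\le\infty$ and the $\varphi_j$ are inner with a common inner multiple. Then $p\ge\mu$ and $q\ge c$. If moreover $\varphi_{j+1}\mid\varphi_j$ for all $j$, then $\theta_j\mid\varphi_j$ for $j\le\mu$.*

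3. *An arbitrary invariant subspace $N$ is an intersection of $n<\infty$ bricks, determinantal or not, if and only if $\tau(N)<\infty$ and $\mu+c\le n$.*

Since $Q(L_j,\theta_j)=Q((\theta_1/\theta_j)L_j,\theta_1)$, part 1 gives $N=\mathcal Q_{\theta_1}\cap\mathcal Q_0$. It therefore contains the theorem of [BG], with no prefactor $\phi$ and with the least possible number of bricks.

Write $\sigma_n$ for the $n$th singular value.

**Theorem B.** *Let $1\ge s_1\ge s_2\ge\dots>0$, with $s_n\to0$ and $\sum s_n^2=\infty$. There is an invariant subspace $\{0\}\neq N\subsetneq H^2(\ell^2)$ such that $\sigma_n([P_N,S])\le s_n$ for all $n$, and the only brick containing $N$ is the whole space.*

Thus a bound $\sigma_n([P_N,S])\le s_n$ forces a description by bricks **if and only if** $\sum s_n^2<\infty$. In particular, the question of [BG] has a negative answer even for commutators lying in every Schatten class $\mathcal S_p$ with $p>2$.

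The obstruction lies in the target space $H^2$. Call a contraction $T$ on a separable Hilbert space $\mathcal X$ a *universal target* if every invariant $N\subset H^2(\ell^2)$ equals $R^{-1}(M)$, for some $T$-invariant subspace $M$ and some bounded $R:H^2(\ell^2)\to\mathcal X$ with $RS=TR$. The class $\mathbb A_{\aleph_0}$ of [BFP] is recalled in Section 7.

**Theorem C.** *A completely nonunitary contraction is a universal target if and only if it belongs to $\mathbb A_{\aleph_0}$.*

*In particular, let $\beta_n>0$ be nonincreasing with $\beta_n^{1/n}\to1$, and let $H^2(\beta)\supset H^2$ be the space with norm $\|\sum a_nz^n\|^2=\sum|a_n|^2\beta_n^2$. Multiplication by $z$ on $H^2(\beta)$ is a universal target if and only if $H^2(\beta)\ne H^2$.*

For example, every invariant subspace of $H^2(\ell^2)$ is the preimage of a single invariant subspace of the scalar Bergman space.

The operator-theoretic content of Theorem A overlaps with [SF, SN, G1, G2] when $N$ is finitely generated or has finite corank. What is new in Theorem A is the removal of both restrictions and the determinantal form of the optimal equations. To my knowledge, Theorems B and C are new. The use of determinants for trace class defects goes back to [NFBK, Ch. VIII], [TU] and [U].

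## 2. Tools

Besides scalar Hardy space theory and the basic properties of Fredholm determinants, we use four standard results. An operator function is *inner* if it is bounded and analytic with isometric boundary values.

**(T1) Beurling–Lax–Halmos** [NFBK, Ch. V]. Every invariant subspace is $\Theta H^2(W)$ for some inner $\Theta$. If $\Theta,\Psi$ are inner and $\Theta H^2(W)\subset\Psi H^2(W')$, then $\Theta=\Psi\Theta'$ with $\Theta'$ inner. In particular, $\Theta(z)\Theta(z)^*\le\Psi(z)\Psi(z)^*$.

**(T2) Lifting** [NFBK, Ch. II]. Let $V$ be an isometry, $T$ a contraction, $M$ a $T$-invariant subspace, and $T'$ the compression of $T$ to $M^\perp$. If $R_0$ is bounded and $R_0V=T'R_0$, then $R_0=P_{M^\perp}R$ for a bounded $R$ with $RV=TR$.

To obtain this form of the commutant lifting theorem, lift $R_0$ to the minimal isometric dilation of $T$, which is also an isometric lifting of $T'$, and project onto the space of $T$.

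**(T3) Jordan models** [Be, Ch. III]. Let $S(\theta)$ be the compression of the scalar shift to $K_\theta=H^2\ominus\theta H^2$. A completely nonunitary contraction on a separable space that is annihilated by an inner function is quasisimilar to a unique $\bigoplus_{j=1}^\mu S(\theta_j)$, with $\theta_j$ nonconstant and $\theta_{j+1}\mid\theta_j$. Here $\mu$ is its multiplicity, the least size of a cyclic set. If a bounded injection intertwines it with another such contraction, having data $\mu',\theta_j'$, then $\mu\le\mu'$ and $\theta_j\mid\theta_j'$.

**(T4) Coprime combinations** [Be, Ch. II, §2]. If a bounded sequence $(g_n)$ in $H^\infty$ has no nonconstant common inner divisor and $\theta$ is inner, then $\sum a_ng_n$ is coprime to $\theta$ for some $(a_n)\in\ell^1$.

For inner $\Theta$, write $\tau(\Theta)=\tau(\Theta H^2(W))$.

**Lemma 1.** *Let $\Theta,\Theta'$ be inner.*

(a) $\tau(\Theta)=\operatorname{tr}(I-\Theta(0)^*\Theta(0))$. *More precisely, for $N=\Theta H^2(W)$, the operator $[P_N,S][P_N,S]^*$ is unitarily equivalent to $(I-\Theta(0)^*\Theta(0))\oplus0$.*

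(b) $\tau(\Theta)\le\operatorname{tr}(I-\Theta(0)\Theta(0)^*)$.

(c) $\tau(\Theta\Theta')\le\tau(\Theta)+\tau(\Theta')$ *whenever the product is defined.*

(d) *If $I-\Theta(z)^*\Theta(z)$ is trace class at one point of $\mathbb D$, it is so at every point.*

*Proof.* (a) We have $[P_N,S]=P_NS(I-P_N)$, so
$$[P_N,S][P_N,S]^*=P_NSS^*P_N-SP_NS^*.$$
This operator vanishes on $N^\perp$. Transported to $H^2(W)$ by the isometry $M_\Theta$, it becomes $P_W-M_\Theta^*P_EM_\Theta$, where $P_W,P_E$ project onto the constants. This is the stated operator.

(b) Write $\Theta=\sum\Theta_nz^n$. Then $\sum\Theta_n^*\Theta_n=I$ and $\sum\Theta_n\Theta_n^*\le I$. Take traces of the terms with $n\ge1$.

(c) For contractions $a,b$ we have $I-(ab)^*ab=(I-b^*b)+b^*(I-a^*a)b$.

(d) Fix $\lambda\in\mathbb D$. For a unit vector $w$, choose a unit vector $\xi$ with $\langle\Theta(\lambda)w,\xi\rangle=\|\Theta(\lambda)w\|$. Harnack's inequality for $1-\operatorname{Re}\langle\Theta(z)w,\xi\rangle$ gives
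$$1-\|\Theta(z)w\|\le C_{z,\lambda}(1-\|\Theta(\lambda)w\|).$$
Sum over an orthonormal basis. ∎

**Lemma 2.** *Let $A$ be an analytic function on $\mathbb D$ whose values are contractions, with $I-A(\lambda)$ trace class for some $\lambda$. Then $I-A$ is analytic with values in the trace class, and $\delta=\det A$ satisfies $|\delta|\le1$. If $\delta\not\equiv0$, then $A^\#=\delta A^{-1}$ extends analytically to $\mathbb D$, with $\|A^\#(z)\|\le1$.*

*Proof.* Composing with an automorphism of $\mathbb D$, assume $\lambda=0$. Put $G=I-A=\sum G_nz^n$, so that $\operatorname{Re}G\ge0$. With $dm$ normalized arc length, for $n\ge1$ and $r<1$ we have
$$r^nG_n=2\int\bar\zeta^{\,n}\operatorname{Re}G(r\zeta)\,dm(\zeta),\qquad \int\operatorname{tr}\operatorname{Re}G(r\zeta)\,dm(\zeta)=\operatorname{tr}\operatorname{Re}G_0 .$$
Hence $\|G_n\|_{\mathcal S_1}\le2\operatorname{tr}\operatorname{Re}G_0$, which proves the first claim.

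The number $|\delta(z)|$ is the product of the eigenvalues of $|A(z)|$, all of which lie in $[0,1]$. So $|\delta|\le1$, and $\|\delta A^{-1}\|\le1$ off the zeros of $\delta$. These zeros are therefore removable singularities. ∎

## 3. Elimination

Let $\Theta(z):W\to E$ be inner with $\tau(\Theta)<\infty$, and fix $\lambda\in\mathbb D$. By Lemma 1, $W$ has an orthonormal basis $(w_j)$ with
$$|\Theta(\lambda)|w_j=p_jw_j,\qquad\sum(1-p_j)<\infty.$$
Choose a finite $k$, with $0\le k\le\dim W$, such that $p_j>0$ for all $j>k$. Put $W_0=\operatorname{span}\{w_j:j\le k\}$ and $W_1=W\ominus W_0$.

Identify $W_1$ with a subspace of $E$ by the isometry $w_j\mapsto\Theta(\lambda)w_j/p_j$, and put $E_0=E\ominus W_1$. Then
$$\Theta=\begin{pmatrix}A&B\\C&D\end{pmatrix}:W_1\oplus W_0\to W_1\oplus E_0,\qquad A(\lambda)=\operatorname{diag}(p_j)_{j>k},\quad C(\lambda)=0.$$
Lemma 2 applies to $A$, and $\delta=\det A$ has $\delta(\lambda)=\prod_{j>k}p_j>0$. If $W_1=0$ we set $\delta=1$. Define the bounded analytic functions
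$$\Pi=(-CA^\#,\ \delta I):E\to E_0,\qquad \Sigma=\delta D-CA^\#B:W_0\to E_0.$$
Direct multiplication gives
$$\Pi\Theta\binom yx=\Sigma x,\qquad \Theta\binom{-A^\#Bx}{\delta x}=\binom0{\Sigma x}.\tag{1}$$

Regard $\Sigma$ as a matrix with $k$ columns, using an orthonormal basis of $E_0$. Since $M_\Theta$ is injective, the second identity shows that these columns are independent over the fraction field of $H^\infty$. So some $k\times k$ minor of $\Sigma$ is not identically zero. At a point where neither this minor nor $\delta$ vanishes, the first identity and the invertibility of $A$ show that $\Theta$ is injective. We have proved the following (compare [TU, U]).

**Lemma 3.** *If $\tau(\Theta)<\infty$, then $\Theta(z)$ is injective for some $z\in\mathbb D$.*

Call an invariant subspace $Z=\Psi H^2(W)$, with $\Psi$ inner, *saturated* if $Z^s=Z$. In that case, for every inner $v$,
$$x\in H^2(W),\quad\Psi x\in v\mathbb H\quad\Longrightarrow\quad x\in vH^2(W).\tag{2}$$
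Indeed, $\Psi x=vF$ forces $F=\Psi x'$, and then $x=vx'$. Taking $x$ constant and $v$ a Blaschke factor shows that $\Psi(z)$ is injective for every $z\in\mathbb D$.

The next lemma is what allows infinite rank and infinite corank at the same time.

**Lemma 4.** *Let $Z=\Psi H^2(W)\ne\{0\}$ be saturated, with $\tau(Z)<\infty$. For every nonconstant inner $\theta$, there are a bounded analytic function $\Omega(z):E\to W$ and a function $g\in H^\infty$ coprime to $\theta$ such that $\Omega\Psi=gI$.*

*Proof.* Apply the elimination to $\Psi$, with $\lambda=0$ and any admissible $k\ge1$. For a set $J$ of $k$ row indices, let $P_J$ be the corresponding coordinate projection of $E_0$ and put $\Sigma_J=P_J\Sigma$. Let $v$ be the greatest common inner divisor of the minors $\det\Sigma_J$.

Choose $k-1$ rows of $\Sigma$, and let $x\in H^\infty(W_0)$ be the vector of their signed maximal minors. (If $k=1$, take $x=1$.) Each coordinate of $\Sigma x$ is zero or, up to sign, a $k\times k$ minor. Hence $\Sigma x\in vH^2(E_0)$. By (1) and (2), $v$ divides $\delta x$.

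Thus $v$ divides $\delta$ times every minor of order $k-1$. It follows that
$$\Gamma_J=v^{-1}\delta\,\operatorname{adj}(\Sigma_J)P_J\Pi$$
is bounded and analytic. By (1), $\Gamma_J\Psi\binom yx=h_Jx$, where $h_J=\delta\det\Sigma_J/v$. For $F=(F_1,F_0)\in W_1\oplus E_0$, define
$$\Omega_{k,J}F=\binom{A^\#(h_JF_1-B\Gamma_JF)}{\delta\,\Gamma_JF}.$$
Then $\Omega_{k,J}\Psi=g_{k,J}I$, where $g_{k,J}=\delta^2\det\Sigma_J/v$.

Let $\omega$ be a common inner divisor of the countable family $(g_{k,J})$, with both $k$ and $J$ varying. For fixed $k$, the functions $\det\Sigma_J/v$ have no nonconstant common inner divisor. So $\omega$ divides $\delta^2$, and
$$|\omega(0)|\ge\delta(0)^2=\prod_{j>k}p_j^2.$$
The right side tends to $1$ as $k\to\infty$, or equals $1$ when $k=\dim W<\infty$. Hence $\omega$ is constant. Rescale the $\Omega_{k,J}$ to have norm at most $1$, and take the combination provided by (T4). ∎

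## 4. Every row is a determinant

**Proposition 5.** *For $2\le d\le\infty$, every row is determinantal. Every finite intersection of bricks has finite $\tau$.*

The finiteness of $\tau(\ker R)$ also follows from [G2]. We need the quantitative estimate (3) below.

*Proof.* Let $R=(r_1,r_2,\dots)\ne0$ be a row with $\|R\|_\infty\le1$. The subspace $\ker R=\Psi H^2(W)$ is saturated, so each $\Psi(z)$ is injective. When $R(z)\ne0$, let $G(z)$ be the restriction of $\Psi(z)\Psi(z)^*$ to $\ker R(z)$. We claim that
$$I-G(z)\text{ is trace class},\qquad\det G(z)\ge\|R(z)\|^2.\tag{3}$$

*Proof of (3) for $d<\infty$.* The functions $r_ie_j-r_je_i$ belong to $\ker R$, and their values at $z$ span $\ker R(z)$. Hence $\dim W=d-1$. Define the row $L=(l_1,\dots,l_d)$ by $LF=\det[F,\Psi]$. By Cauchy–Binet,
$$\|L(z)\|^2=\det(\Psi(z)^*\Psi(z))=\det G(z),$$
and $\|L\|=1$ almost everywhere on the circle.

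Suppose the $l_j$ had a nonconstant common inner divisor $\theta$. By Cauchy–Binet it would divide $\det(\Omega\Psi)=g^{d-1}$, with $\Omega,g$ as in Lemma 4. This is impossible.

Both $R$ and $L$ annihilate $\Psi$, so $R=hL$ for a quotient $h$ of bounded analytic functions. Since $hl_j\in H^\infty$ for all $j$ and the $l_j$ have no common inner factor, $h$ belongs to the Smirnov class. As $|h|\le1$ on the circle, $|h|\le1$ in $\mathbb D$. This gives (3).

*Proof of (3) for $d=\infty$.* Let $R_n$ be the restriction of $R$ to $H^2(\mathbb C^n)$, with $n\ge2$ so large that $R_n(z)\neq0$. The spaces $\ker R_n(z)$ increase and have dense union in $\ker R(z)$. Let $G_n$ be the compression of $G(z)$ to $\ker R_n(z)$.

Since $\ker R_n\subset\ker R$, (T1) and the finite case give $\det G_n\ge\|R_n(z)\|^2$. Consequently
$$\operatorname{tr}(I-G_n)\le-\log\det G_n\le-\log\|R_n(z)\|^2.$$
Letting $n\to\infty$ proves (3).

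*The determinantal form.* A scalar factor in $H^\infty$, including $0$, can be absorbed into the column $a_2$. Dividing $R$ by a constant and a power of $z$, we may therefore assume $\|R\|_\infty\le1$ and $R(0)\ne0$.

By (3), $G(z)$ is invertible whenever $R(z)\neq0$, so $\Psi(z)$ is then a bijection onto $\ker R(z)$. Choose a unitary $U$ on $E$ with $U-I$ of finite rank and $U(e_1^\perp)=\ker R(0)$. By polar decomposition, we can identify $W$ with $e_1^\perp$ so that $\Psi(0)=G(0)^{1/2}U|_{e_1^\perp}$.

Then $[0,\Psi(0)]-I$ is trace class. By Lemma 2, $[0,\Psi]-I$ is analytic with values in the trace class. Hence
$$L(z)\xi=\det[\xi,\Psi(z)]$$
is defined, linear in $\xi$ and analytic in $z$.

If $R(z)\ne0$, then $L(z)$ vanishes on $\operatorname{ran}\Psi(z)=\ker R(z)$. For a unit vector $\xi\perp\ker R(z)$,
$$|L(z)\xi|^2=\det\bigl(\xi\xi^*+\Psi(z)\Psi(z)^*\bigr)=\det G(z)\ge\|R(z)\|^2.$$
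So $R=hL$ off the zeros of $R$, with $h$ analytic and $|h|\le1$. Thus $h$ extends to an element of $H^\infty$. Absorbing it into the second column shows that $R$ is determinantal.

*Finiteness of $\tau$.* A brick $Q(R,\varphi)$ with $R\neq0$ contains $\ker R$, which the normalization above does not change. By Lemma 1(b) and (T1),
$$\tau(Q(R,\varphi))\le\operatorname{tr}(I-\Psi(0)\Psi(0)^*)=1+\operatorname{tr}(I-G(0))<\infty.$$
Finiteness is trivial if $R=0$ or the coefficient space has dimension at most one. Finally, for inner $\Theta$,
$$\Theta H^2(W)\cap Q(R,\varphi)=\Theta\,Q(R\Theta,\varphi).$$
Lemma 1(c) and induction finish the proof. ∎

## 5. Proof of Theorem A

### Part 1

By Proposition 5, it suffices to find the representation with arbitrary rows. If $N=\{0\}$, take the $d$ coordinate rows. Otherwise write $N=\Theta H^2(W)$ and, by Lemma 3, choose $\lambda$ with $\Theta(\lambda)$ injective. Apply the elimination at $\lambda$ with $k=0$. Thus $E=W\oplus E_0$ and $\Theta=\binom AC$.

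*Step 1: the corank.* Since $C(z)^*C(z)\le I-A(z)^*A(z)$, each $\Theta(z)$ is a compact perturbation of the inclusion $W\to E$. By stability of the semi-Fredholm index, its range is closed and has codimension at least $\dim E_0$. Equality holds at $\lambda$. Hence $c=\dim E_0$.

*Step 2: the saturation.* Put $Z=\{F\in\mathbb H:\Pi F=0\}$. This is the intersection of the kernels of $c$ rows, namely the coordinates of $\Pi$. It is saturated, and it contains $N$ by (1).

If $F=(F_1,F_0)\in Z$, then $\delta F=\Theta A^\#F_1\in N$. Let $v$ be the inner factor of $\delta$. By (T1), multiplication by a bounded outer function has dense range on $Z$. Hence $vZ\subset N$, and therefore $Z=N^s$.

*Step 3: $\tau(Z)<\infty$.* Write $Z=\Psi H^2(W')$. Since $\Pi(\lambda)=(0,\delta(\lambda)I)$, the range of $\Psi(\lambda)$ lies in $W$. By (T1),
$$A(\lambda)^2\le\Psi(\lambda)\Psi(\lambda)^*|_W\le I_W.$$
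Now $A(\lambda)$ is invertible and $\Psi(\lambda)$ is injective, so $\Psi(\lambda):W'\to W$ is a bijection. Thus $\Psi(\lambda)^*\Psi(\lambda)$ is unitarily equivalent to the middle operator above, which differs from $I_W$ by a trace class operator. Lemma 1 gives $\tau(Z)<\infty$.

*Step 4: equations on $Z$.* The compression $T_0$ of $S$ to $Z\ominus N$ is annihilated by $v$, and its multiplicity is $\mu$ by definition. Since $Z$ has $\dim W'=\dim W$ generators, $\mu+c\le d$. If $\mu=0$, then $N=Z$ and we are done.

Otherwise, (T3) gives an injection
$$(X_j)_j:Z\ominus N\to\bigoplus_{j=1}^\mu K_{\theta_j},\qquad X_jT_0=S(\theta_j)X_j.$$
By (T2), each $X_jP_{Z\ominus N}|_Z$ lifts to an operator $Y_j:Z\to H^2$ that commutes with multiplication by $z$, and hence by every $H^\infty$ function. For $F\in Z$ we obtain
$$F\in N\iff Y_jF\in\theta_jH^2\ \text{ for all }j.\tag{4}$$

*Step 5: extension to $\mathbb H$.* By Lemma 4, choose $\Omega$ with $\Omega\Psi=gI$ and $g$ coprime to $\theta_1$. Define rows on $\mathbb H$ by $L_jF=Y_j(\Psi\Omega F)$.

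For $F\in Z$ we have $L_jF=gY_jF$. As $g$ is coprime to every $\theta_j$, (4) remains true with $L_j$ in place of $Y_j$. Together with Step 2, this proves part 1.

### Part 2

Let $\varphi$ be a common inner multiple of the $\varphi_j$, and put $Z'=\bigcap_i\ker R_i'$. This subspace is saturated and $\varphi Z'\subset N\subset Z'$. Hence $Z'=N^s$.

For sufficiently small $\varepsilon_j>0$, the map
$$F\mapsto(\varepsilon_jP_{K_{\varphi_j}}R_jF)_j$$
is a bounded injection on $N^s\ominus N$. It intertwines $T_0$ with $\bigoplus_{j=1}^pS(\varphi_j)$, which is annihilated by $\varphi$ and has multiplicity at most $p$. So (T3) gives $p\ge\mu$ and the divisibility statement.

To prove $q\ge c$, we may assume $q<\infty$. Let $r\le q$ be the rank of the matrix with rows $R_i'$ over the fraction field of $H^\infty$. Choose a nonzero $r\times r$ minor $\Delta$, with column set $J$. (If $r=0$, take $\Delta=1$.) By Cramer's rule, for each $j\notin J$ the space $Z'$ contains a vector
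$$\Delta e_j+\sum_{i\in J}f_{ij}e_i,\qquad f_{ij}\in H^\infty.$$
Multiplied by $\varphi$, these vectors lie in $N$. At a point where $\varphi\Delta\ne0$, their values together with $(e_i)_{i\in J}$ span a dense subspace of $E$. Hence $c\le r\le q$.

### Part 3

Sufficiency is part 1. For necessity, Proposition 5 gives $\tau(N)<\infty$. Part 2 then applies, because finitely many inner functions have a common inner multiple. ∎

## 6. Proof of Theorem B

We first identify the intersection of all bricks containing a given subspace.

**Proposition 6.** *For every invariant $N$, the intersection of all bricks containing $N$ is*
$$\bigcap_{\varphi\ \mathrm{inner}}\overline{N+\varphi\mathbb H}.$$

*Proof.* Since $\ker R=\bigcap_mQ(R,z^m)$, we need only consider bricks based on inner functions. A brick based on $\varphi$ that contains $N$ also contains $\overline{N+\varphi\mathbb H}$.

Conversely, write $\overline{N+\varphi\mathbb H}=\Theta H^2(W)$. By (T1), $\varphi I=\Theta\Omega$ with $\Omega$ inner. Then $F=\Theta x$ if and only if $\Omega F=\varphi x$. So $\overline{N+\varphi\mathbb H}$ is the intersection of the bricks based on $\varphi$ that are given by the coordinates of $\Omega$. ∎

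The example will be the subspace $uH^2$, where
$$u(z)=\exp\Bigl(-\frac{1+z}{1-z}\Bigr),$$
and the shift will be multiplication by a sparse Blaschke product.

*Step 1: the Blaschke product.* Put $t_n=s_n^2/6$, and let $k_\lambda$ be the normalized reproducing kernel of $H^2$. Choose inductively $\lambda_n\in\mathbb D$ with
$$\frac{1-|\lambda_n|^2}{|1-\lambda_n|^2}=t_n,\qquad 1-|\lambda_n|<2^{-n},\qquad |\langle k_{\lambda_m},k_{\lambda_n}\rangle|\le2^{-m-n}\sqrt{t_mt_n}\quad(m<n).$$
This is possible because the first equation defines a circle tangent to the unit circle at $1$, and $k_\lambda\to0$ weakly as $|\lambda|\to1$.

Let $b$ be the Blaschke product with zeros $\lambda_n$. The decomposition $H^2=\bigoplus_{j\ge0}b^jK_b$ identifies $H^2$ with $\mathbb H=H^2(K_b)\cong H^2(\ell^2)$. Under this identification, $S$ is multiplication by $b$, and $\varphi\mathbb H$ is $(\varphi\circ b)H^2$. Set $N=uH^2$, a nonzero proper invariant subspace.

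*Step 2: singular values.* Let $P$ be the projection onto $K_u$. We have
$$\langle Pk_{\lambda_m},k_{\lambda_n}\rangle=\bigl(1-\overline{u(\lambda_m)}u(\lambda_n)\bigr)\langle k_{\lambda_m},k_{\lambda_n}\rangle,\qquad 1-|u(\lambda_n)|^2=1-e^{-2t_n}\le2t_n.$$
For a finite sum $f=\sum a_nk_{\lambda_n}$, Cauchy–Schwarz gives
$$\sum_{m\ne n}|a_ma_n|\,|\langle k_{\lambda_m},k_{\lambda_n}\rangle|\le\tfrac13\sum t_n|a_n|^2.$$
Consequently
$$\|f\|^2\ge\tfrac12\sum|a_n|^2,\qquad\|Pf\|^2\le3\sum t_n|a_n|^2.$$
The closed span of $\{k_{\lambda_m}:m\ge n\}$ has codimension at most $n-1$ in $K_b$. Therefore
$$\sigma_n(P|_{K_b})\le\sqrt{6t_n}=s_n.$$
In particular, $P_{K_b}P$ is compact.

The isometry $M_u$ commutes with $S$. It is thus multiplication by an inner function $\Theta$ on $H^2(K_b)$, with $\Theta(0)=P_{K_b}M_u|_{K_b}$. Since $M_u^*K_b\subset K_b$,
$$I-\Theta(0)\Theta(0)^*=P_{K_b}P|_{K_b}.$$
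As $u$ and $b$ are coprime, $\Theta(0)$ is injective with dense range. Hence $\Theta(0)^*\Theta(0)$ and $\Theta(0)\Theta(0)^*$ are unitarily equivalent. Lemma 1(a) now gives $\sigma_n([P_N,S])\le s_n$.

*Step 3: radial behaviour of $b$.* As $r\uparrow1$,
$$|b(r)|\to1\qquad\text{and}\qquad\frac{1-|b(r)|^2}{1-r^2}\to\infty.\tag{5}$$
The first limit follows from compactness of $P_{K_b}P$:
$$(1-|b(r)|^2)^{1/2}=\|P_{K_b}k_r\|\le\|P_{K_b}Pk_r\|+|u(r)|\to0.$$
For the second, let $b_n$ be the product of the first $n$ factors of $b$. Then $|b|\le|b_n|$ and
$$\frac{1-|b_n(r)|^2}{1-r^2}\to|b_n'(1)|=t_1+\dots+t_n.$$
These sums are unbounded by hypothesis.

*Step 4: $\varphi\circ b$ is coprime to $u$ for every inner $\varphi$.* For an inner function $f$, let $\nu(f)$ be the mass at $1$ of its singular measure. Then $\nu(fg)=\nu(f)+\nu(g)$, and
$$\nu(f)\le\frac{1-r}{1+r}\log\frac1{|f(r)|},\qquad 0\le r<1.\tag{6}$$
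Up to constants, the inner divisors of $u$ are the powers $u^a$ with $0\le a\le1$. So we must show that $\nu(\varphi\circ b)=0$. By additivity, three cases suffice.

* If $\varphi$ has no zeros, Harnack's inequality gives $\log(1/|\varphi(w)|)\le C/(1-|w|)$. Apply (6) and the second limit in (5).
* If $\varphi$ is a single Blaschke factor, then $|\varphi(b(r))|\to1$ by the first limit in (5). Apply (6).
* If $\varphi$ is an infinite Blaschke product, let $\varphi_n$ be obtained by deleting its first $n$ factors. The previous case and (6) at $r=0$ give
$$\nu(\varphi\circ b)=\nu(\varphi_n\circ b)\le\log\frac1{|\varphi_n(b(0))|}\to0.$$

By Beurling's theorem, $N+\varphi\mathbb H=uH^2+(\varphi\circ b)H^2$ is dense for every inner $\varphi$. Proposition 6 completes the proof. ∎

**Remark.** The prefactor allowed in [BG] does not help: if $N\subset\phi\mathbb H$ with $\phi$ nonconstant and inner, then $N$ lies in a proper brick. Also, $N$ belongs to the continuous chain of invariant subspaces $u^aH^2$, $0\le a\le1$, which joins it to $\mathbb H$. So the failure is not caused by a shortage of invariant subspaces above $N$.

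## 7. Proof of Theorem C

A completely nonunitary contraction $T$ on a separable space belongs to $\mathbb A_{\aleph_0}$ if its $H^\infty$ functional calculus is isometric and, for every array $(\ell_{ij})_{i,j\ge1}$ of weak-star continuous functionals on $H^\infty$, there are vectors $x_i,y_j$ with
$$\ell_{ij}(h)=\langle h(T)x_i,y_j\rangle\qquad(h\in H^\infty).$$
We use three results of Apostol, Bercovici, Foias and Pearcy [BFP, Chs. V–VI; ABFP].

**(D1)** If $T\in\mathbb A_{\aleph_0}$ and $C_1,C_2,\dots$ are operators on separable spaces with $\|C_n\|<1$, there are $T$-invariant subspaces $M_2\subset M_1$ such that the compression of $T$ to $M_1\ominus M_2$ is unitarily equivalent to $\bigoplus C_n$.

**(D2)** A completely nonunitary contraction whose essential spectrum contains $\mathbb D$ belongs to $\mathbb A_{\aleph_0}$.

**(D3)** A contraction with isometric $H^\infty$ calculus such that $T^n\to0$ and $T^{*n}\to0$ strongly belongs to $\mathbb A_{\aleph_0}$.

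*Sufficiency.* Let $T\in\mathbb A_{\aleph_0}$, let $N\subset\mathbb H=H^2(\ell^2)$ be invariant, and let $(G_j)$ be a dense sequence in $N^\perp$. Let $P_m$ project onto the polynomials of degree less than $m$. Choose $0=m_0<m_1<\cdots$ with
$$\|(I-P_{m_n})G_j\|\le4^{-n}\qquad(j\le n).$$
For $n\ge1$, put $\rho_n=2^{-1/m_n}$ and $(D_nF)(z)=F(\rho_nz)$. Each $D_n$ is a self-adjoint contraction with $D_nS=\rho_nSD_n$, and its inverse on $P_{m_n}\mathbb H$ has norm at most $2$. The bounded operator
$$R_0:\mathbb H\to\bigoplus_{n\ge1}\mathbb H,\qquad R_0F=(2^{-n}D_nF)_n,$$
intertwines $S$ with $\bigoplus\rho_nS$. Set
$$y_j=\bigl(2^nD_n^{-1}(P_{m_n}-P_{m_{n-1}})G_j\bigr)_n.$$
For $n>j$, the $n$th component has norm at most $2^{n+1}4^{1-n}$. So $y_j\in\bigoplus\mathbb H$, and telescoping gives $R_0^*y_j=G_j$.

By (D1), identify $\bigoplus\rho_nS$ with the compression of $T$ to some $M_1\ominus M_2$. Applying (T2) to $T|_{M_1}$, lift $R_0$ to an operator $R:\mathbb H\to M_1$ with $RS=TR$. Then
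$$\langle RF,y_j\rangle=\langle R_0F,y_j\rangle=\langle F,G_j\rangle.$$
Let $M=\overline{RN}$. This subspace is $T$-invariant and orthogonal to every $y_j$. If $RF\in M$, then $F\perp G_j$ for all $j$, so $F\in N$. Hence $N=R^{-1}(M)$.

*Necessity.* Let $T$ be a universal target. Choose a dense sequence $(\alpha_j)$ in $\mathbb D$ in which every term occurs infinitely often, and write
$$\bigoplus_j(z-\alpha_j)H^2e_j=R^{-1}(M).$$
Let $T'$ be the compression of $T$ to $M^\perp$, which is again completely nonunitary. The vectors $x_j=P_{M^\perp}Re_j$ satisfy $T'x_j=\alpha_jx_j$. They are linearly independent, because $R^{-1}(M)$ contains no nonzero constant.

Thus $T'$ has a dense set of eigenvalues of infinite multiplicity in $\mathbb D$, and $T'\in\mathbb A_{\aleph_0}$ by (D2). Since $\langle h(T)x,y\rangle=\langle h(T')x,y\rangle$ for $x,y\in M^\perp$, also $T\in\mathbb A_{\aleph_0}$.

*Weighted spaces.* Let $T$ be multiplication by $z$ on $H^2(\beta)$. If $\inf\beta_n>0$, then $H^2(\beta)=H^2$ with an equivalent norm, and Theorem B shows that $T$ is not a universal target.

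If $\beta_n\to0$, then $H^2(\beta)\neq H^2$. Testing on monomials shows that $T^n\to0$ and $T^{*n}\to0$ strongly. Since $\beta_n^{1/n}\to1$, evaluation at each point of $\mathbb D$ is bounded on $H^2(\beta)$. The reproducing kernels are eigenvectors of $T^*$, which gives $\|h(T)\|=\|h\|_\infty$. By (D3), $T\in\mathbb A_{\aleph_0}$. ∎
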